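\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\title{\vspace{-7mm}A Gaussian Shift Proof of the\\Banach-Space Hanson--Wright Bound}
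\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}
\begin{abstract}
We give a one-page proof of the estimate of Bednorz, Martynek and Meller for the Gaussian width of a union of ellipsoids. We subtract a variance term inside the supremum of the decoupled chaos, bound the resulting exponential moment in one Gaussian vector, and shift the other. The only tools are Jensen's inequality, rotation invariance and the formula for the Gaussian density. The same tools then give the Banach-space Hanson--Wright bound conjectured by Adamczak, Lata{\l}a and Meller. All constants are explicit, and an appendix obtains the matrix form of the conjecture with constant one.
\end{abstract}

\section{The width estimate}

Throughout, $g,z\in\R^m$ and $h\in\R^d$ are independent standard Gaussian vectors. To a nonempty finite set $\cA$ of real $m\times d$ matrices we attach the five parameters of \cite{BMM}:
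\begin{align}
 W&=\E_g\sup_{A\in\cA}\norm{A^Tg}_2,
 &S&=\E_{g,h}\sup_{A\in\cA}\abs{g^TAh},\label{eq:WS}\\
 B&=\sup_{\norm{x}_2\le1}\E_g\sup_{A\in\cA}\abs{g^TAx},
 &H&=\sup_{A\in\cA}\norm{A}_{\HS},
 \qquad D=\sup_{A\in\cA}\norm{A}_{\op}.\label{eq:BHD}
\end{align}

\begin{theorem}\label{thm:main}
These parameters satisfy
\begin{equation}
 \boxed{\quad W\le 2\bigl(H+B+2\sqrt{DS}\bigr).\quad}
 \label{eq:main}
\end{equation}
Equivalently, for all $p>0$,
\begin{equation}
 W\le2\Bigl(\frac S{\sqrt p}+B+H+\sqrt p\,D\Bigr).
 \label{eq:pbound}
\end{equation}
\end{theorem}

With an unspecified constant, this is Theorem 1.1 of Bednorz, Martynek and Meller~\cite{BMM}, which settled Conjectures 2 and 24 of \cite{ALM}. Their proof goes through Maurer's chain rule~\cite{Maurer}, and hence through the majorizing-measure theorem. Zhao extended the resulting moment bound to chaoses of all orders, first from Proposition 3.1 of \cite{BMM} in \cite{ZhaoA}, and then without chaining in \cite{ZhaoB}. Sections~\ref{sec:exp} and~\ref{sec:shift} contain the whole of our proof, and Remark~\ref{rem:compare} compares it with these.

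\section{An exponential bound for one Gaussian vector}\label{sec:exp}

Let $w(T)=\E\sup_{v\in T}\ip gv$ denote the Gaussian width of $T\subset\R^m$. The next lemma is a weak form of the McMullen--Vitale inequality for the Wills functional \cite{McMullen,Vitale}. We prove it with a one-vector variant of the Gaussian coupling in Theorem 3.4 of \cite{ZhaoB}. A classical proof, which gives the sharp form, is in Appendix~\ref{app:sharp}.

\begin{lemma}[Penalized supremum]\label{lem:exp}
If $T\subset\R^m$ is nonempty and bounded, then
\begin{equation}
 \E\exp\Bigl(\sup_{v\in T}\bigl(\ip gv-\norm v_2^2\bigr)\Bigr)\le e^{2w(T)}.
 \label{eq:exp}
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $T$ is finite. Put $\Phi(y)=\max_{v\in T}(\ip yv-\norm v_2^2)$, and let $v_*$ be the first maximizer at $y=g+z$ in a fixed ordering of $T$. Since $g+z=(g-z)+2z$,
\[
 \Phi(g+z)-2\max_{v\in T}\ip zv\le\ip{g-z}{v_*}-\norm{v_*}_2^2.
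\]
The vector $g-z$ has law $N(0,2I)$ and is independent of $g+z$, hence of $v_*$. So the exponential of the right side has mean $1$. As $\Phi$ is convex, the mean of the left side over $z$ is at least $\Phi(g)-2w(T)$. Jensen's inequality in $z$ now gives $\E e^{\Phi(g)-2w(T)}\le1$.
\end{proof}

\section{The Gaussian shift}\label{sec:shift}

For $y\in\R^d$ and a parameter $\lambda>0$, put
\begin{equation}
 s(y)=\E_g\sup_{A\in\cA}\abs{g^TAy},\qquad
 \Psi(g,y)=\sup_{A\in\cA}\bigl(\lambda g^TAy-\lambda^2\norm{Ay}_2^2\bigr)-2\lambda s(y).
 \label{eq:Psi}
\end{equation}
The function $s$ is a seminorm with $\E s(h)=S$ and $s(y)\le B\norm y_2$. The function $\Psi$ grows at most quadratically, so its means below are finite.

\begin{proposition}\label{prop:shift}
If $x=x(g)\in\R^d$ is a measurable function of $g$ with $\norm x_2^2=p$, then
\begin{equation}
 \boxed{\quad\E\Psi(g,h+x)\le p/2.\quad}
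 \label{eq:shift}
\end{equation}
\end{proposition}

\begin{proof}
For fixed $y$, the set $\{\lambda Ay:A\in\cA\}$ has width at most $\lambda s(y)$, so $\E_ge^{\Psi(g,y)}\le1$ by Lemma~\ref{lem:exp}. Take $y=h$, exchange the two integrations, and translate the variable $h$ by $x(g)$. By Jensen's inequality and $\E\ip hx=0$,
\[
 1\ge\E_g\E_he^{\Psi(g,h)}
 =\E_g\E_he^{\Psi(g,h+x)-\ip hx-p/2}
 \ge e^{\E\Psi(g,h+x)-p/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_g$ be the first matrix in $\cA$ that maximizes $\norm{A^Tg}_2$. Let $x$ be the vector of length $\sqrt p$ in the direction of $A_g^Tg$, or in a fixed direction if $A_g^Tg=0$. The pair $(A_g,x)$ is independent of $h$, so
\begin{align*}
 \E\,g^TA_g(h+x)&=\sqrt p\,W,\\
 \E\norm{A_g(h+x)}_2^2&=\E\norm{A_g}_{\HS}^2+\E\norm{A_gx}_2^2\le H^2+pD^2,\\
 \E\,s(h+x)&\le\E s(h)+\E s(x)\le S+\sqrt p\,B.
\end{align*}
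Bound the supremum in $\Psi(g,h+x)$ from below by its term $A=A_g$. After division by $\lambda$, inequality \eqref{eq:shift} gives
\[
 \sqrt p\,W\le2(S+\sqrt p\,B)+\lambda(H^2+pD^2)+\frac p{2\lambda}.
\]
The infimum over $\lambda>0$ yields
\[
 W\le\frac{2S}{\sqrt p}+2B+\sqrt{2(H^2+pD^2)},
\]
which implies \eqref{eq:pbound}. The infimum of \eqref{eq:pbound} over $p>0$ is \eqref{eq:main}.
\end{proof}

\begin{remark}[Why the penalty stays inside the supremum]
Ordinary Gaussian concentration in $g$ would charge the largest variance $\sup_A\norm{Ah}_2^2$. Estimating it is the original problem for the transposed family. In \eqref{eq:Psi} each matrix pays only its own variance. We evaluate that variance at a matrix independent of $h$, where it is a plain second moment.
\end{remark}

\begin{remark}[Comparison with earlier proofs]\label{rem:compare}
The proof in \cite{BMM} passes from $W^2$ to the process $z^TAA^Tg$, bounds this process by chaining, and absorbs a term $BW$. None of these steps occurs here.

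The closest argument is that of Corollaries 2.2 and 4.1 of \cite{ZhaoB}. In order two, it couples both Gaussian inputs, splits the chaos into four conditional scores, and estimates their $L^p$ norms by the scalar chaos moment bounds \cite{Latala}. Here only one input is coupled, and the shift replaces both the four-term splitting and the scalar Hanson--Wright inequality. Moreover, the bound on $W$ read off from the moment formula of \cite{ZhaoB} contains the further term $B^*=\sup_{\norm y_2\le1}\E\sup_A\abs{y^TAh}$. This equals $B$ for symmetric matrices, but in general it is not controlled by the right side of \eqref{eq:main}. For the rows $\cA=\{e_1^T,\dots,e_d^T\}$, the two have orders $(\log d)^{1/2}$ and $(\log d)^{1/4}$.
\end{remark}

\begin{remark}[Bounded families]\label{rem:bounded}
Theorem~\ref{thm:main} holds for any nonempty bounded $\cA$. Along finite subfamilies increasing to a dense subset, the left side converges to $W$ by monotone convergence, and the right side never exceeds its value for $\cA$.
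\end{remark}

\section{Quadratic forms with vector coefficients}

Consider a symmetric array $(a_{ij})_{i,j\le n}$ in a real normed space $F$, and take $m=d=n$. Write $a(x,y)=\sum_{i,j}a_{ij}x_iy_j$ and
\begin{align*}
 X(g)&=a(g,g)-\sum_ia_{ii},
 &M&=\E\norm{X(g)}_F,\\
 H_F&=\sup_{\sum x_{ij}^2\le1}\Bigl\|\sum_{i,j}a_{ij}x_{ij}\Bigr\|_F,
 &D_F&=\sup_{\norm x_2,\norm y_2\le1}\norm{a(x,y)}_F,\\
 B_0&=\sup_{\norm x_2\le1}\E\Bigl\|\sum_{i\ne j}a_{ij}g_ix_j\Bigr\|_F.
\end{align*}
We use $\norm\cdot_{L^p}$ for both real and $F$-valued random variables.

\begin{theorem}[Conjecture 2 of \cite{ALM}; Theorem 4.1 of \cite{BMM}]\label{thm:banach}
If $p\ge1$, then
\begin{equation}
 \boxed{\quad\norm{X(g)}_{L^p}\le40\bigl(M+\sqrt p\,B_0+\sqrt p\,H_F+pD_F\bigr).\quad}
 \label{eq:banach}
\end{equation}
\end{theorem}

The reduction to Theorem~\ref{thm:main} is known; see Section 4 of \cite{ALM} and Section 4 of \cite{BMM}. In the version below, Lemma~\ref{lem:exp} takes the place of Gaussian isoperimetry.

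\begin{lemma}\label{lem:moment}
Let $f$ be a seminorm on $\R^n$ with $f\le L\norm\cdot_2$. Then, for $p\ge1$,
\[
 \norm{f(g)}_{L^p}\le2\E f(g)+2\sqrt p\,L.
\]
\end{lemma}

\begin{proof}
Write $f=\sup_{v\in T}\ip\cdot v$, where $T$ lies in the Euclidean ball of radius $L$. Lemma~\ref{lem:exp} for $\lambda T$ shows that $Y=\lambda f(g)-\lambda^2L^2-2\lambda\E f(g)$ satisfies $\E e^Y\le1$. Since $Y_+^p\le p^pe^Y$, we get $\norm{Y_+}_{L^p}\le p$. Hence $\norm{f(g)}_{L^p}\le2\E f(g)+\lambda L^2+p/\lambda$, and we take the infimum over $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
Let $\cA$ be the bounded family of symmetric matrices $(\varphi(a_{ij}))_{i,j}$, with $\varphi$ in the unit ball of $F^*$. By duality,
\[
 \norm{a(x,y)}_F=\sup_{A\in\cA}\abs{x^TAy},\qquad H=H_F,\qquad D=D_F.
\]
For $\norm x_2\le1$, the diagonal part of $a(g,x)$ has mean norm at most $H_F\E(\sum_ig_i^2x_i^2)^{1/2}\le H_F$. Thus $B\le B_0+H_F$.

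The vectors $g_\pm=(g\pm h)/\sqrt2$ are independent and standard, and $X(g_+)-X(g_-)=2a(g,h)$. The triangle inequality gives $S\le M$. Since $X(g_-)$ is centered, Jensen's inequality gives $\norm{X(g)}_{L^p}\le2\norm{a(g,h)}_{L^p}$.

Let $r(y)=\sup_A\norm{Ay}_2$. This seminorm is at most $D\norm y_2$, and $\E r(h)=W$ because the matrices are symmetric. Apply Lemma~\ref{lem:moment} first to $\norm{a(\cdot,h)}_F$, with $h$ fixed and $L=r(h)$, and then to $s$ and $r$:
\begin{align*}
 \norm{X(g)}_{L^p}
 &\le4\norm{s(h)}_{L^p}+4\sqrt p\,\norm{r(h)}_{L^p}\\
 &\le8\bigl(S+\sqrt p\,B+\sqrt p\,W+pD\bigr)\\
 &\le8\bigl(3S+3\sqrt p\,B+2\sqrt p\,H+3pD\bigr).
\end{align*}
The last line uses \eqref{eq:pbound} and Remark~\ref{rem:bounded}. The bounds $S\le M$ and $B\le B_0+H_F$ now give \eqref{eq:banach}.
\end{proof}

\appendix
\section{The width estimate with constant one}\label{app:sharp}

Nothing above depends on this appendix. We show that the leading factor $2$ in Theorem~\ref{thm:main} disappears when Lemma~\ref{lem:exp} is replaced by the McMullen--Vitale inequality \cite{McMullen,Vitale}: for nonempty bounded $T\subset\R^m$,
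\begin{equation}
 \E\exp\Bigl(\sup_{v\in T}\bigl(\ip gv-\tfrac12\norm v_2^2\bigr)\Bigr)\le e^{w(T)}.
 \label{eq:MV}
\end{equation}

We recall its proof by the infimum-convolution argument of Maurey~\cite{Maurey} and Bobkov and Ledoux~\cite{BL}. Put $G(x)=\sup_{v\in T}(\ip xv-\frac12\norm v_2^2)$ and $f(y)=\sup_{v\in T}\ip yv$, so that $G(x)-f(y)\le\frac12\norm{x-y}_2^2$. If $\phi$ is the standard Gaussian density and $0<\theta<1$, it follows that
\[
 \bigl(e^{\theta G(x)}\phi(x)\bigr)^{1-\theta}
 \bigl(e^{-(1-\theta)f(y)}\phi(y)\bigr)^{\theta}
 \le\phi\bigl((1-\theta)x+\theta y\bigr).
\]
The Pr\'ekopa--Leindler inequality states that nonnegative measurable functions with $u_0(x)^{1-\theta}u_1(y)^\theta\le u((1-\theta)x+\theta y)$ for all $x,y$ satisfy $(\int u_0)^{1-\theta}(\int u_1)^\theta\le\int u$. Therefore
\[
 \bigl(\E e^{\theta G(g)}\bigr)^{1-\theta}\bigl(\E e^{-(1-\theta)f(g)}\bigr)^\theta\le1.
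\]
Jensen's inequality in the second factor gives $\E e^{\theta G(g)}\le e^{\theta w(T)}$. Fatou's lemma, as $\theta\uparrow1$, proves \eqref{eq:MV}.

Now repeat Section~\ref{sec:shift} with
\[
 \Psi(g,y)=\sup_{A\in\cA}\bigl(\lambda g^TAy-\tfrac12\lambda^2\norm{Ay}_2^2\bigr)-\lambda s(y).
\]
By \eqref{eq:MV} we still have $\E_ge^{\Psi(g,y)}\le1$, and hence \eqref{eq:shift}. The same choice of $A_g$ and $x$ gives
\[
 \sqrt p\,W\le S+\sqrt p\,B+\frac\lambda2(H^2+pD^2)+\frac p{2\lambda}.
\]
Optimizing in $\lambda$, and then in $p$, we obtain
\begin{equation}
 W\le\frac S{\sqrt p}+B+H+\sqrt p\,D\quad(p>0),
 \qquad W\le H+B+2\sqrt{DS}.
 \label{eq:one}
\end{equation}
In the last inequality the coefficients of $H$ and $B$ cannot be lowered. For $\cA=\{I_n\}$ we have $H=\sqrt n$ and $W/H\to1$, while $B\le D=1$ and $S\le\sqrt n$. For the columns $\cA=\{e_1,\dots,e_m\}$ we have $W=B\to\infty$, while $H=D=1$ and $S\le B$.

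\paragraph{Acknowledgement of methods.}
The change of measure in Proposition~\ref{prop:shift} is the PAC-Bayesian argument with Gaussian perturbations, as in Catoni and Giulini~\cite{CG}. Aden-Ali~\cite{AdenAli} used the PAC-Bayesian method to reprove Lata{\l}a's scalar chaos estimates. The contribution of this note is to apply it to the penalized supremum \eqref{eq:Psi}, which handles an arbitrary family of matrices at once.

\end{document}
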